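\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the local rigidity of $Q$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$Q$-curvature, flat manifolds, local rigidity, harmonic coordinates}

\begin{abstract}
Lin and Yuan proved that on a closed manifold, a metric of nonnegative $Q$-curvature which is $C^2$-close to a flat metric is itself flat. In this article, we give a short proof which uses neither a slice theorem nor any variation of $Q$-curvature. We integrate the $Q$-curvature against one explicit weight built from harmonic coordinates. The argument also shows that closeness in $C^{0,\alpha}$ is enough. As a complement, we include direct proofs of their linearized stability theorem and of their classification of nonnegative Einstein $Q$-singular spaces.
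\end{abstract}

\maketitle

\section{Introduction}

On the $2$-torus, the \emph{Gauss-Bonnet Theorem} reads
\[
\int_{T^2} K_g\, dv_g = 0 .
\]
Thus a single integration shows that a metric on $T^2$ with $K_g \geq 0$ is flat.

A fourth-order counterpart of $K_g$ in dimensions $n \geq 3$ is Branson's \emph{$Q$-curvature} (\cite{Branson}),
\begin{equation}\label{eqn:Q}
Q_g = A_n \Delta_g R_g + B_n |Ric_g|^2 + C_n R_g^2,
\end{equation}
with
\[
A_n = -\frac{1}{2(n-1)}, \qquad B_n = -\frac{2}{(n-2)^2}, \qquad
C_n = \frac{n^2(n-4)+16(n-1)}{8(n-1)^2(n-2)^2}.
\]
Our purpose is to show that the following theorem also comes down to a single integration.

\begin{theorem}[Lin-Yuan \cite{L-Y_1}]\label{thm:rigidity}
Every closed flat manifold $(M^n,\bar g)$, $n \geq 3$, admits an $\varepsilon_0>0$ with the following property: any metric $g$ on $M$ satisfying
\[
Q_g \geq 0 \qquad\text{and}\qquad \|g-\bar g\|_{C^2(M,\bar g)} < \varepsilon_0
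\]
is flat.
\end{theorem}

The analogue for scalar curvature is due to Fischer and Marsden (\cite{F-M}), and the proof in \cite{L-Y_1} follows their scheme. One moves $g$ into a divergence-free gauge by Ebin's \emph{Slice Theorem} (\cite{Ebin}), computes the first and second variations of $\int_M Q_g\,dv_{\bar g}$, checks the sign of the resulting quadratic form, and bounds the cubic remainder. Case, Lin and Yuan (\cite{C-L-Y}) carried this scheme over to a large class of scalar invariants. Later, Lin and Yuan (\cite{L-Y_2}) combined the second variation with a Morse lemma to treat metrics $C^4$-close to a strictly stable Ricci flat metric.

Our proof needs none of these steps. After passing to a torus, we take $g$-harmonic coordinates $y^1,\dots,y^n$ and consider the weight
\begin{equation}\label{eqn:weight}
w = 1 + (n-1)C_n \sum_{i=1}^n \left( |dy^i|_g^2 - 1 \right),
\end{equation}
which is close to $1$. By the \emph{Bochner formula}, $A_n\Delta_g w = -C_nR_g$ up to a small error. So when (\ref{eqn:Q}) is integrated against $w$, the first term cancels the third, and what remains is essentially $B_n\int_M |Ric_g|^2dv_g$. Since $B_n<0$, this forces $Ric_g=0$, and the Bochner formula then gives flatness.

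The tools are classical. For the Ricci tensor in harmonic coordinates, see DeTurck and Kazdan (\cite{D-K}). Global harmonic coordinates were used by Choquet-Bruhat and Marsden (\cite{CB-M}) and by Bartnik (\cite{Bartnik}) to prove positivity of mass near Euclidean space, and Bartnik's argument is the closest in spirit to ours. What we add is the weight (\ref{eqn:weight}) and the cancellation it produces.

A few more lines give a stronger result, in which no derivative of $g$ is controlled.

\begin{theorem}\label{thm:Holder}
For each $\alpha\in(0,1)$, Theorem \ref{thm:rigidity} remains true with the $C^{0,\alpha}$-norm in place of the $C^2$-norm.
\end{theorem}

Two other principal results of \cite{L-Y_1} concern the linearization $\Gamma_g$ of the map $g\mapsto Q_g$ and its $L^2$-formal adjoint $\Gamma_g^*$. Following Chang, Gursky and Yang (\cite{C-G-Y}), a metric $g$ is called \emph{$Q$-singular} if $\ker\Gamma_g^*\neq\{0\}$. We show that these results do not require the general expressions of $\Gamma_g$ and $\Gamma_g^*$ either.

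\begin{theorem}[Lin-Yuan \cite{L-Y_1}]\label{thm:stability}
If a closed manifold $(M,\bar g)$ is not $Q$-singular, then $Q$ is a submersion at $\bar g$, that is, $\Gamma_{\bar g}$ maps onto $C^\infty(M)$ and has a continuous right inverse. Moreover, every $\psi\in C^\infty(M)$ near $Q_{\bar g}$ is the $Q$-curvature of a smooth metric near $\bar g$.
\end{theorem}

\begin{theorem}[Lin-Yuan \cite{L-Y_1}]\label{thm:Einstein}
Let $(M^n,g)$ be a closed Einstein manifold and $0\not\equiv f\in\ker\Gamma_g^*$. If $R_g=0$, then $f$ is constant. If $R_g>0$, then $f$ is nonconstant and $(M,g)$ is a round sphere of radius $\sqrt{n(n-1)/R_g}$.
\end{theorem}

Here is the plan of the article. Section 2 fixes notation and lists the classical facts behind Theorem \ref{thm:rigidity}. Section 3 constructs and estimates the harmonic coordinates. Theorems \ref{thm:rigidity} and \ref{thm:Holder} are proved in Section 4. Section 5, which is independent of Sections 3 and 4, contains the proofs of Theorems \ref{thm:stability} and \ref{thm:Einstein}.

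\section{Notations and conventions}

Manifolds are closed, connected and of dimension $n\geq3$, and metrics are smooth. We write $S_2(M)$ for the space of smooth symmetric $2$-tensors. Unless another metric is indicated, $\nabla$, $\Delta=g^{ij}\nabla_i\nabla_j$, $Ric$, $R$ and norms of tensors refer to $g$, and $\|\cdot\|$ is the norm of $L^2(dv_g)$. H\"older and $C^k$-norms refer to $\bar g$. For matrices, we use the Euclidean norm and the usual trace, and derivatives act entry by entry.

The letter $N$ denotes a constant which may change from line to line. It may depend on $(M,\bar g)$ and on a H\"older exponent, but never on $g$.

We use three textbook facts (see \cite{Wolf}, \cite{G-T} and \cite{Petersen} respectively).

\begin{itemize}
\item \emph{Bieberbach Theorem.} A closed flat manifold has a finite Riemannian covering by a flat torus $T^n=\mathbb{R}^n/\Lambda$.

\item \emph{Schauder estimate.} On a flat torus, for smooth $u$ and $0<\alpha<1$,
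\begin{equation}\label{eqn:Schauder}
\|du\|_{C^{1,\alpha}}\leq N\|\Delta_{\bar g}u\|_{C^{0,\alpha}}.
\end{equation}

\item \emph{Bochner formula.} For locally defined harmonic functions $y$ and $z$,
\begin{equation}\label{eqn:Bochner}
\tfrac12\Delta\langle dy,dz\rangle = Ric(\nabla y,\nabla z)+\langle\nabla^2y,\nabla^2z\rangle .
\end{equation}
\end{itemize}

\section{Harmonic coordinates on tori}

In this section, $\bar g=\sum_i (dx^i)^2$ is the flat metric of $T^n=\mathbb{R}^n/\Lambda$, and $g$ is a metric on $T^n$ for which
\[
\varepsilon:=\|g-\bar g\|_{C^2}
\]
is sufficiently small.

\begin{lemma}\label{lem:coordinates}
There are $u^1,\dots,u^n\in C^\infty(T^n)$ with $\|du^i\|_{C^1}\leq N\varepsilon$ such that the locally defined functions $y^i:=x^i+u^i$ are $g$-harmonic.
\end{lemma}

\begin{proof}
The function $\Delta x^i$ is the divergence of the global $1$-form $dx^i$, so it has integral zero. Hence $\Delta u^i=-\Delta x^i$ has a smooth solution on $T^n$. In the coordinates $x$, with $b^{jk}:=\delta^{jk}-\sqrt{\det g}\,g^{jk}$, this equation reads
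\begin{equation}\label{eqn:u}
\Delta_{\bar g}u^i=\partial_j\left(b^{ji}+b^{jk}\partial_ku^i\right).
\end{equation}
Since $\|b\|_{C^{1,1/2}}\leq N\varepsilon$, estimate (\ref{eqn:Schauder}) gives $\|du^i\|_{C^{1,1/2}}\leq N\varepsilon(1+\|du^i\|_{C^{1,1/2}})$. For small $\varepsilon$, the last term is absorbed into the left side.
\end{proof}

The forms $dy^i$ are globally defined, and so is the symmetric matrix function
\[
H^{ij}:=\langle dy^i,dy^j\rangle-\delta^{ij}.
\]
By Lemma \ref{lem:coordinates},
\begin{equation}\label{eqn:H_small}
|H|+|\nabla H|\leq N\varepsilon .
\end{equation}
In particular, we may assume $|H|\leq\frac12$. Then $y^1,\dots,y^n$ are local coordinates near every point, and in these coordinates $(g_{ij})=(I+H)^{-1}$.

\begin{lemma}\label{lem:pointwise}
At every point of $T^n$,
\begin{align}
|\Delta H|&\leq N\left(|Ric|+|\nabla H|^2\right), \label{eqn:Delta_H}\\
\left|R-\tfrac12\Delta\tr H\right|&\leq N\left(|H|\,|Ric|+|\nabla H|^2\right). \label{eqn:trace}
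\end{align}
\end{lemma}

\begin{proof}
We work in the coordinates $y$ and use only $|H|\leq\frac12$. The components of $\nabla^2y^k$ are $-\Gamma^k_{ij}$, where $\Gamma^k_{ij}$ are the Christoffel symbols of $(I+H)^{-1}$. Thus $|\nabla^2y^k|\leq N|\nabla H|$. Writing $R^{ij}=Ric(\nabla y^i,\nabla y^j)$, we get from (\ref{eqn:Bochner})
\[
\left|\tfrac12\Delta H^{ij}-R^{ij}\right|\leq N|\nabla H|^2 .
\]
This gives (\ref{eqn:Delta_H}). Summing over $i=j$ gives (\ref{eqn:trace}), because $R=g_{ij}R^{ij}$ and $|g_{ij}-\delta_{ij}|\leq N|H|$.
\end{proof}

The error term $|\nabla H|^2$ is small compared with the Ricci tensor:

\begin{lemma}\label{lem:error}
We have
\begin{equation}\label{eqn:error}
\left\|\,|\nabla H|^2\right\|\leq N\varepsilon\|Ric\| .
\end{equation}
\end{lemma}

\begin{proof}
As $\frac12\bar g\leq g\leq2\bar g$, the Poincar\'e inequality holds for $g$ with a uniform constant. So any smooth function $f$, with average $\bar f$, satisfies
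\[
\|\nabla f\|^2=-\int_{T^n}(f-\bar f)\,\Delta f\,dv_g\leq N\|\nabla f\|\,\|\Delta f\| .
\]
Applying this to the entries of $H$, and then using (\ref{eqn:Delta_H}) and (\ref{eqn:H_small}), we obtain
\[
\|\nabla H\|\leq N\|\Delta H\|\leq N\|Ric\|+N\varepsilon\|\nabla H\| .
\]
Hence $\|\nabla H\|\leq N\|Ric\|$ for small $\varepsilon$. Since $|\nabla H|^2\leq N\varepsilon|\nabla H|$, the lemma follows.
\end{proof}

\section{Rigidity of flat manifolds}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
The hypotheses lift to a finite cover and flatness descends from it. So by the Bieberbach Theorem, we may assume that $(M,\bar g)$ is a flat torus and use the notation of Section 3. Let
\[
w:=1+(n-1)C_n\tr H .
\]
Then $A_n\Delta w=-\frac12C_n\Delta\tr H$ and $|w-1|\leq N\varepsilon$. In particular, $w>0$ for small $\varepsilon$. Multiplying (\ref{eqn:Q}) by $w$ and moving the Laplacian onto $w$, we get the identity
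\begin{equation}\label{eqn:identity}
\begin{split}
\int_M Q_g\,w\,dv_g = B_n\|Ric\|^2
&+C_n\int_M R\left(R-\tfrac12\Delta\tr H\right)dv_g\\
&+\int_M(w-1)\left(B_n|Ric|^2+C_nR^2\right)dv_g .
\end{split}
\end{equation}
By (\ref{eqn:trace}), (\ref{eqn:error}) and $|H|\leq N\varepsilon$, we have $\|R-\frac12\Delta\tr H\|\leq N\varepsilon\|Ric\|$. Since $|R|\leq\sqrt n\,|Ric|$, each of the last two terms in (\ref{eqn:identity}) is at most $N\varepsilon\|Ric\|^2$. Therefore
\[
0\leq\int_M Q_g\,w\,dv_g\leq(B_n+N\varepsilon)\|Ric\|^2 .
\]
As $B_n<0$, it follows that $Ric=0$ when $\varepsilon$ is small. Then $H$ is constant by (\ref{eqn:error}). So $g$ has constant coefficients $(I+H)^{-1}$ in the coordinates $y$, and hence is flat.
\end{proof}

\begin{remark}
The values of the coefficients play no role. With $w=1-\frac{C}{2A}\tr H$, the same proof applies to $A\Delta R+B|Ric|^2+CR^2$ for all constants $A\neq0$, $B<0$ and $C\in\mathbb{R}$.
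\end{remark}

The smallness of $\nabla H$ entered only through Lemma \ref{lem:error}. To dispense with it, we replace the Poincar\'e inequality by the integration by parts familiar from the Gagliardo-Nirenberg inequalities.

\begin{proof}[Proof of Theorem \ref{thm:Holder}]
Pass to a torus as before, and now let $\varepsilon:=\|g-\bar g\|_{C^{0,\alpha}}$. It suffices to prove $|H|\leq N\varepsilon$ and (\ref{eqn:error}), since Lemma \ref{lem:pointwise} and the preceding proof then apply unchanged.

Suppose $\Delta_{\bar g}u=\partial_jF^j$. Let $v^j$ solve $\Delta_{\bar g}v^j=F^j-c^j$, where $c^j$ is the $\bar g$-average of $F^j$. Then $u-\partial_jv^j$ is constant, so (\ref{eqn:Schauder}) yields $\|du\|_{C^{0,\alpha}}\leq N\|F\|_{C^{0,\alpha}}$. For equation (\ref{eqn:u}), this gives
\[
\|du^i\|_{C^{0,\alpha}}\leq N\varepsilon\left(1+\|du^i\|_{C^{0,\alpha}}\right).
\]
Thus $|du^i|\leq N\varepsilon$ and $|H|\leq N\varepsilon$ for small $\varepsilon$.

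Next, put $Z:=\|\,|\nabla H|^2\|$ and let $f$ be an entry of $H$. Then
\[
\int_M|\nabla f|^4dv_g=-\int_M f\left(|\nabla f|^2\Delta f+2\nabla^2f(\nabla f,\nabla f)\right)dv_g
\leq N\varepsilon\left\|\,|\nabla f|^2\right\|\,\|\nabla^2f\| ,
\]
so $\|\,|\nabla f|^2\|\leq N\varepsilon\|\nabla^2f\|$. By the integrated Bochner formula and (\ref{eqn:Delta_H}),
\[
\|\nabla^2f\|^2=\|\Delta f\|^2-\int_M Ric(\nabla f,\nabla f)\,dv_g\leq N\left(\|Ric\|+Z\right)^2 .
\]
Summing over the entries, we find $Z\leq N\varepsilon(\|Ric\|+Z)$. This implies (\ref{eqn:error}) for small $\varepsilon$.
\end{proof}

\begin{remark}
In high dimensions, some closeness assumption is necessary. By Aubin (\cite{Aubin}), every closed manifold of dimension at least $3$ carries a metric with $R\equiv-1$. Fix such a metric $g_0$ on $T^3$, and let $g$ be its product with a flat $T^{n-3}$. Then $Q_g=C_n-|B_n|\,|Ric_{g_0}|^2$. Since $C_n/|B_n|\to\infty$, we have $Q_g>0$ on $T^n$ for all large $n$. So the global version of Theorem \ref{thm:rigidity}, conjectured in Section 5 of the arXiv version of \cite{L-Y_1}, fails in those dimensions.
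\end{remark}

\section{Stability of $Q$-curvature and $Q$-singular spaces}

In \cite{L-Y_1}, stability is deduced from the expression of $\Gamma_{\bar g}^*$, the Berger-Ebin splitting theorem and a generalized inverse function theorem. We use instead a standard Lyapunov-Schmidt type reduction: conformal changes already account for all but finitely many directions. Besides the ordinary inverse function theorem, this needs only the Fredholm alternative and Schauder regularity for a scalar elliptic operator (see the appendix of \cite{Besse}).

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Up to terms of order at most one in $u$, the scalar curvature of $e^ug$ is $-(n-1)e^{-u}\Delta_gu$. Hence by (\ref{eqn:Q}),
\begin{equation}\label{eqn:conformal}
Q_{e^ug}=\tfrac12e^{-2u}\Delta_g^2u+F_g(u),
\end{equation}
where $F_g(u)$ is a smooth function of the $3$-jet of $u$ and the $4$-jet of $g$. In particular, the operator $Lu:=\Gamma_{\bar g}(u\bar g)$ has leading term $\frac12\Delta_{\bar g}^2u$ and is elliptic. So $K:=\ker L^*$ is a finite dimensional space of smooth functions, and $L$ maps
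\[
X:=\{u\in C^{4,1/2}(M): u\perp\ker L\}
\]
isomorphically onto $K^\perp\subset C^{0,1/2}(M)$. Here orthogonality refers to $L^2(dv_{\bar g})$.

Let $\pi$ be the orthogonal projection onto $K$. The map $\pi\Gamma_{\bar g}:S_2(M)\to K$ is onto, because any $f\in K$ orthogonal to its image satisfies $\Gamma_{\bar g}^*f=0$. Choose a subspace $V\subset S_2(M)$ which it maps isomorphically onto $K$. Near the origin of $X\times V$, consider the smooth map
\[
\Psi(u,h):=Q_{e^u(\bar g+h)}\in C^{0,1/2}(M).
\]
Its derivative at the origin, $(u,h)\mapsto Lu+\Gamma_{\bar g}h$, is an isomorphism. Indeed, the preimage of $\psi$ is found by solving $\pi\Gamma_{\bar g}h=\pi\psi$ and then $Lu=\psi-\Gamma_{\bar g}h$. By elliptic regularity, $\psi\mapsto u\bar g+h$ is a continuous right inverse of $\Gamma_{\bar g}$ on $C^\infty(M)$.

The inverse function theorem now solves $\Psi(u,h)=\psi$ for all $\psi$ near $Q_{\bar g}$ in $C^{0,1/2}$. The solution $(u,h)\in X\times V$ is continuous in $\psi$ and vanishes at $\psi=Q_{\bar g}$. By (\ref{eqn:conformal}),
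\[
\Delta^2_{\bar g+h}u=2e^{2u}\left(\psi-F_{\bar g+h}(u)\right).
\]
If $\psi$ is smooth and $u\in C^{k,1/2}$ with $k\geq4$, then the right side is in $C^{k-3,1/2}$, so $u\in C^{k+1,1/2}$. Thus $u$ is smooth. The accompanying Schauder bounds are uniform along any $C^\infty$-convergent sequence of such $\psi$. By the Arzel\`a-Ascoli Theorem, the metric $e^u(\bar g+h)$ therefore depends continuously on $\psi$ in the $C^\infty$-topology.
\end{proof}

Finally, we turn to Einstein metrics. As in \cite{L-Y_1}, we reduce the problem to \emph{Obata's Theorem} (\cite{Obata}): a closed manifold carrying a function $\varphi\not\equiv0$ with $\nabla^2\varphi=-r^{-2}\varphi g$ is a round sphere of radius $r$. The shortcut is to factor $\Gamma_g$ before taking its adjoint.

\begin{proof}[Proof of Theorem \ref{thm:Einstein}]
Rewrite (\ref{eqn:Q}) as
\[
Q_g=A_n\Delta R+B_n\left|Ric-\tfrac Rn g\right|^2+D_nR^2,\qquad
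D_n=C_n+\frac{B_n}{n}=\frac{n^2-4}{8n(n-1)^2}>0 .
\]
At an Einstein metric, $R$ is constant and the middle term vanishes to second order. Hence $\Gamma_g=(A_n\Delta+2D_nR)\circ\gamma_g$, where $\gamma_g$ is the linearization of scalar curvature. So $\varphi:=(A_n\Delta+2D_nR)f$ lies in $\ker\gamma_g^*$, which means (\cite{F-M})
\[
\nabla^2\varphi-(\Delta\varphi)g-\varphi\,Ric=0 .
\]
Taking the trace and substituting back, we get
\begin{equation}\label{eqn:Obata}
\nabla^2\varphi=-\frac{R}{n(n-1)}\,\varphi g .
\end{equation}
If $R=0$, then $\Delta^2f=0$ and $f$ is constant. If $R>0$, then $A_n\Delta+2D_nR$ is a positive operator, so $\varphi\not\equiv0$ and Obata's Theorem applies. In this case $\varphi$ is nonconstant by (\ref{eqn:Obata}), and hence so is $f$.
\end{proof}

\end{document}
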